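# The Lyapunov exponent of supersymmetric quantum mechanics with arbitrary Lévy disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comtet, Texier and Tourigny computed the Lyapunov exponent and the density of states for supersymmetric point scatterers whose strengths have a Laplace distribution. We solve the problem for every distribution with a finite mean and, more generally, for every Lévy superpotential with a finite mean. The invariant measure and the characteristic function are expressed through ratios of explicit series. For symmetric disorder the solution reduces to a positive operator. It follows that the Lyapunov exponent is then strictly increasing and concave at positive energies, and that the integrated density of states exceeds that of the free particle. We also describe a model that is solvable in elementary functions.

## 1. Introduction

The spectral and localisation properties of a one-dimensional disordered system are governed by a product of random matrices. Furstenberg's theory expresses the growth rate of the product in terms of an invariant measure [1], but does not say how to find that measure. Since the works of Dyson [2], Frisch and Lloyd [3] and Nieuwenhuizen [4], exact solutions have mostly come from choosing the disorder so that the invariant density satisfies a tractable differential equation.

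This paper concerns the *supersymmetric* Hamiltonian

$$H=-\frac{d^2}{dx^2}+W^2-W', \tag{1}$$

which also describes a Dirac particle with a random mass and diffusion in a random environment. Its Lyapunov exponent $\gamma$ and integrated density of states $N$ are encoded in the *characteristic function* $\Omega$. This function is analytic off the positive half-line, and

$$\Omega(E+i0)=\gamma(E)-i\pi N(E). \tag{2}$$

The case where $W$ is a Gaussian white noise was solved in [5, 6]. The works closest to ours are those of Comtet, Texier and Tourigny. They treated scatterers with exponentially distributed strengths in [7]. In [8] they derived a difference equation for a general Lévy noise, and solved it by a continued fraction when the noise is non-negative. That method does not apply to strengths of both signs. In [9] they solved one such case, the Laplace distribution, and obtained $\Omega$ as a ratio of two ${}_3F_2$ functions.

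Later work has produced solvable continuum limits and mixed models [10, 11], formulae for fluctuations [12, 13], and solutions of multichannel white-noise models [14, 15]. For broad classes of distributions in related discrete models, the behaviour near the critical point is known asymptotically [16, 17]. To our knowledge, no formula valid at all energies has been given for (1) with a general two-sided distribution of the strengths.

We obtain such a formula here. The idea is to keep the difference equation of [8] on the line where the Lévy exponent always exists, and to invert its *deterministic* part. The disorder then enters an integral equation only as a weight. The kernel does not depend on the disorder, is positive definite, and has determinants that can be evaluated in closed form. Determinants with this kernel are familiar from the Ising model and the sinh-Gordon equation [18, 19]. Determinants of a different kind were used by Pollicott [20] to compute Lyapunov exponents of positive matrices.

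In §2 we define the model and list the known solvable cases. The results are in §3: Theorem 1 gives the general solution, and Theorem 2 describes its structure when the disorder is symmetric. Some limitations are discussed in §4. The longer proofs are in the appendices.

## 2. Lévy superpotentials and products of random matrices

### 2.1. Point scatterers and Lévy noise

Throughout, $X(x)=2\int_0^xW$ is a Lévy process with $\mathbb E|X(1)|<\infty$. We write $\mathbb E\,e^{itX(x)}=e^{-x\Lambda(t)}$, where

$$\Lambda(t)=-i\mu t+2gt^2+\int_{\mathbb R}\left(1-e^{ity}+ity\right)m(dy). \tag{3}$$

Here $\mu=\mathbb EX(1)$, $g\ge0$ and $\int\min(|y|,y^2)\,m(dy)<\infty$; see [21]. The function $\Lambda$ is continuous, and

$$\operatorname{Re}\Lambda\ge0,\qquad \Lambda(-t)=\overline{\Lambda(t)},\qquad |\Lambda(t)|\le c\,|t|(1+|t|). \tag{4}$$

The letter $c$ denotes a constant that may change from line to line.

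Set $E=-k^2$. The equation $H\psi=E\psi$ is written as the Dirac system

$$\psi'+W\psi=k\chi,\qquad \chi'-W\chi=k\psi .$$

As in [8], this means that $u=e^{X/2}\psi$ and $v=e^{-X/2}\chi$ are absolutely continuous and satisfy

$$u'=ke^{X}v,\qquad v'=ke^{-X}u. \tag{5}$$

By *point scatterers* we mean the case $W=\sum_jw_j\,\delta(x-x_j)$, where the $x_j$ form a Poisson process of density $p$ and the $w_j$ are independent copies of an integrable variable $w$. Then

$$\Lambda(t)=p\,\mathbb E\left(1-e^{2itw}\right). \tag{6}$$

The vector $(\chi,\psi)$ is propagated by the product of the matrices

$$M_j=\begin{pmatrix}\cosh k\ell_j&\sinh k\ell_j\\ \sinh k\ell_j&\cosh k\ell_j\end{pmatrix}\begin{pmatrix}e^{w_j}&0\\0&e^{-w_j}\end{pmatrix},\qquad \ell_j=x_{j+1}-x_j .$$

The Lyapunov exponent of this product is $\gamma/p$.

### 2.2. The Riccati variable

Let $k>0$ and take positive initial data. The Riccati variable is $k\chi/\psi=ke^{Y}$, and (5) gives

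$$Y(x)=Y(0)+X(x)-2k\int_0^x\sinh Y(x')\,dx'. \tag{7}$$

We write $\omega(k):=\Omega(-k^2)$. For $k>0$ this is the growth rate of $\psi$.

**Lemma 1.** *The process $Y$ has a unique stationary law. Under this law $\mathbb E\cosh Y<\infty$, and $\phi(t):=\mathbb E\,e^{itY}$ satisfies*

$$\mathbb E\left(e^{itY}\sinh Y\right)=\frac{i\Lambda(t)}{2kt}\,\phi(t),\qquad t\in\mathbb R\setminus\{0\}. \tag{8}$$

*Both $x^{-1}\ln\psi$ and $x^{-1}\ln\chi$ converge almost surely to*

$$\omega(k)=k\,\mathbb E\cosh Y. \tag{9}$$

Equation (8) is the difference equation of [8], where it is derived formally for general Lévy processes. We prove the lemma in Appendix C.

The function $\omega$ extends analytically to $\operatorname{Re}k>0$. If it extends across the point $k=-i\sqrt E$, with $E>0$, then

$$\omega(-i\sqrt E)=\gamma(E)-i\pi N(E). \tag{10}$$

This is the standard relation of Herbert, Jones and Thouless [22]. Its proof in the present setting is also recalled in Appendix C.

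### 2.3. Known solvable cases

Table 1 places our result among the earlier solutions of (1).

| Superpotential | Form of $\Omega$ | Reference |
|---|---|---|
| Gaussian white noise | Bessel functions | [5, 6] |
| Scatterers, exponential strengths | ${}_2F_1$ | [7] |
| Non-negative Lévy noise | Continued fraction; parabolic cylinder functions in one case | [8] |
| Scatterers, Laplace strengths | ${}_3F_2$ | [9] |
| Any Lévy noise with a finite mean | Ratio of explicit series | this article |

*Table 1. Solutions of the supersymmetric model with Lévy disorder.*

In our notation, the case solved in [9] is $\Lambda(t)=pt^2/(q^2+t^2)$.

## 3. Supersymmetry: the general solution

### 3.1. Reduction to an integral equation

We use the classical integrals

$$\int_0^\infty\frac{\sin ty}{\sinh \pi t}\,dt=\frac12\tanh\frac y2,\qquad \int_{\mathbb R}\frac{e^{ity}\,dt}{\cosh(\pi t/2)}=\frac{2}{\cosh y}, \tag{11}$$

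and the notation

$$\eta(t)=\frac{\Lambda(t)}{4t},\qquad a(t)=\eta(t)\tanh\frac{\pi t}{2},\qquad b(t)=\frac{\eta(t)}{\cosh(\pi t/2)} .$$

By (4), we have $\operatorname{Re}a\ge0$, $|a(t)|\le c|t|$ and $|b(t)|\le ce^{-|t|}$.

For real $s$, the function $y\mapsto(e^{isy}-1)/\sinh y$ is smooth and decays exponentially. Its Fourier transform is given by the first integral in (11), after rescaling. Fourier inversion yields

$$e^{isy}=1+\frac i2\,\sinh y\int_{\mathbb R}A(s,t)\,e^{ity}\,dt,$$

where

$$A(s,t)=\tanh\frac{\pi(s-t)}2+\tanh\frac{\pi t}2=\frac{\sinh\frac{\pi s}2}{\cosh\frac{\pi(s-t)}2\,\cosh\frac{\pi t}2}. \tag{12}$$

Put $y=Y$ and take expectations. Fubini's theorem applies because $\mathbb E\cosh Y<\infty$, and (8) gives

$$\phi(s)=1-\frac1k\int_{\mathbb R}A(s,t)\,\eta(t)\,\phi(t)\,dt. \tag{13}$$

Formula (9) can be treated in the same way. For $R>1$, let

$$I_R=\{t\in\mathbb R:\ 1/R\le|t|\le R\}.$$

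By (11), the integrals $\int_{I_R}e^{ity}\,dt/(i\sinh\pi t)$ tend to $\tanh(y/2)$ as $R\to\infty$. They are bounded uniformly in $y$ and $R$, by the second mean value theorem, since $t/\sinh\pi t$ decreases on $(0,\infty)$. Now $\cosh y=1+\sinh y\tanh(y/2)$, so dominated convergence and (8) give

$$\omega(k)=k+\lim_{R\to\infty}\int_{I_R}\frac{2\eta(t)\,\phi(t)}{\sinh\pi t}\,dt. \tag{14}$$

If $\phi$ is replaced by $1$, the limit becomes the finite constant

$$\gamma_\infty:=\int_0^\infty\frac{\operatorname{Re}\Lambda(t)}{t\sinh\pi t}\,dt=\frac g2+\int_{\mathbb R}\ln\cosh\frac y2\;m(dy). \tag{15}$$

The second expression follows by integrating the first formula of (11) with respect to $y$.

### 3.2. An elementary case

Let $r>0$ and $|\nu|<1$. Take $g=0$, $\mu=r\tan(\pi\nu/2)$ and

$$m(dy)=-\frac r\pi\,\frac{d}{dy}\left(\frac{e^{\nu y}}{\sinh y}\right)dy=\frac r\pi\,e^{\nu y}\,\frac{\cosh y-\nu\sinh y}{\sinh^2y}\,dy .$$

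This is a positive measure, with jumps of both signs. An integration by parts in (3) gives

$$\Lambda(t)=-irt\,\tan\frac{\pi(\nu+it)}2 .$$

For $k>r/2$, define $\theta\in(0,\pi/2)$ by $\cos\theta=r/2k$. We claim that the stationary density of $Y$ is proportional to

$$\frac{e^{\nu y}}{\cosh2y+\cos2\theta}.$$

Indeed, for $|\operatorname{Re}s|<2$,

$$\int_{\mathbb R}\frac{e^{sy}\,dy}{\cosh 2y+\cos2\theta}=\frac{\pi\,G(s)}{\sin2\theta},\qquad G(s)=\frac{\sin\theta s}{\sin(\pi s/2)},$$

and

$$G(s+1)-G(s-1)=2\cos\theta\,\tan\frac{\pi s}{2}\;G(s).$$

At $s=\nu+it$ this is (8). The claim then follows from the uniqueness statement in Theorem 1 below. Formula (9) gives

$$\omega(k)=k\sin\theta\;\frac{\tan(\pi\nu/2)}{\tan\nu\theta}. \tag{16}$$

Positive energies correspond to $\theta=\pi/2-i\beta$, where $\sinh\beta=r/(2\sqrt E)$. For $\nu=0$ the last fraction in (16) is to be read as $\pi/2\theta$, and we find

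$$\gamma(E)=\frac{\pi\beta\sqrt{4E+r^2}}{4\beta^2+\pi^2},\qquad N(E)=\frac{\pi\sqrt{4E+r^2}}{2\,(4\beta^2+\pi^2)} .$$

These formulae describe the whole crossover from Dyson's singularity $N\sim\pi r/(2\ln^2E)$ to the free behaviour $N\sim\sqrt E/\pi$.

### 3.3. The characteristic function for arbitrary $\Lambda$

For $\tau\in\mathbb R\cup\{i\}$, define

$$\Xi_R(\tau;k)=1+\sum_{n=1}^\infty\frac{1}{n!\,(4k)^n}\int_{I_R^n}\ \prod_{j=1}^n\frac{\Lambda(t_j)}{t_j}\tanh\frac{\pi(t_j-\tau)}2\ \prod_{j<l}\tanh^2\frac{\pi(t_j-t_l)}2\ d^nt. \tag{17}$$

For $\tau=i$, the hyperbolic tangent in the first product equals $\coth(\pi t_j/2)$. The second product is at most one, so the series converges absolutely for every $k\neq0$.

Let $\mathcal K$ be the closed convex hull of the values of $2a(t)$. It contains the origin and lies in the closed right half-plane. Set

$$d(k)=\operatorname{dist}(-k,\mathcal K),$$

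and let $\mathcal D$ be the connected component of $\{k:d(k)>0\}$ that contains the half-plane $\operatorname{Re}k>0$. This half-plane corresponds to all energies $E\notin[0,\infty)$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$.

**Theorem 1.** *Let $X$ be any Lévy process with a finite mean.*

*(i) For $k>0$, the stationary law is given by*

$$\mathbb E\,e^{i\tau Y}=\lim_{R\to\infty}\frac{\Xi_R(\tau;k)}{\Xi_R(0;k)},\qquad\tau\in\mathbb R. \tag{18}$$

*It is the only probability law that satisfies $\mathbb E\cosh Y<\infty$ and (8).*

*(ii) The function $\Xi_R(0;\cdot)$ has no zero in $\mathcal D$, and $\omega$ extends analytically to $\mathcal D$. Locally uniformly in $\mathcal D$,*

$$\omega(k)=k\lim_{R\to\infty}\frac{\Xi_R(i;k)}{\Xi_R(0;k)}. \tag{19}$$

*Moreover $|\omega(k)-k-\gamma_\infty|\le2\|b\|^2/d(k)$.*

In the cases of greatest physical interest, (19) can be evaluated directly on the spectrum.

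**Corollary 1.** *Suppose that $W$ consists of point scatterers, or that $X$ is symmetric, or that $g>0$. Then, for every $E>0$,*

$$\gamma(E)-i\pi N(E)=-i\sqrt E\,\lim_{R\to\infty}\frac{\Xi_R(i;-i\sqrt E)}{\Xi_R(0;-i\sqrt E)} .$$

*In particular, $\gamma$ and $N$ are real-analytic on $(0,\infty)$.*

For point scatterers the cut-off can be removed separately in the numerator and in the denominator. This gives the counterpart, for an arbitrary distribution, of the ratio of hypergeometric functions in [9].

**Corollary 2.** *For point scatterers with any integrable distribution of strengths, the limits*

$$D_\tau=\lim_{R\to\infty}\exp\left(-\frac1k\int_{I_R}a(t)\,dt\right)\Xi_R(\tau;k),\qquad\tau\in\{0,i\},$$

*exist and are entire functions of $p/k$. The function $D_0$ does not vanish for $\operatorname{Re}k\ge0$, $k\ne0$, and $\omega(k)=k\,D_i/D_0$.*

*Proofs.* See Appendix A. ∎

For point scatterers, Appendix A.4 shows that $d(-i\sqrt E)\ge\sqrt E-\pi p/4$. The estimate in Theorem 1 therefore gives $\gamma(E)\to\gamma_\infty=p\,\mathbb E\ln\cosh w$ as $E\to\infty$. This agrees with the perturbative result quoted in [9].

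### 3.4. Symmetric disorder

Suppose now that $X$ and $-X$ have the same law, so that $\Lambda$ is real. This class includes the model of [9], scatterers with centred Gaussian strengths, and scatterers with strengths $\pm w_0$ of equal probability. The weight $a$ is then non-negative, and (13) becomes a self-adjoint problem.

**Theorem 2.** *Let $X$ be symmetric, with a finite mean, and not identically zero. There is a finite positive measure $\sigma$ on $[0,\infty)$, not concentrated at the origin, such that*

$$\omega(k)=k+\int_{[0,\infty)}\frac{k}{k+\lambda}\,\sigma(d\lambda),\qquad k\in\mathbb C\setminus(-\infty,0]. \tag{20}$$

*This measure is determined by its moments. They are $\sigma_0=\gamma_\infty$ and, for $n\ge1$,*

$$\sigma_n=\int_{\mathbb R^{n+1}}\frac{b(t_0)\,a(t_1)\cdots a(t_{n-1})\,b(t_n)}{\prod_{j=1}^n\cosh\frac{\pi(t_j-t_{j-1})}2}\,dt_0\cdots dt_n. \tag{21}$$

Equation (20) is a Stieltjes representation in the variable $k=\sqrt{-E}$, and so it says more than the usual dispersion relation in $E$. Its cut lies on the unphysical sheet, and all positive energies lie inside its domain of analyticity.

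**Corollary 3.** *Under the hypotheses of Theorem 2, for every $E>0$,*

$$\gamma(E)=\int\frac{E}{E+\lambda^2}\,\sigma(d\lambda),\qquad \pi N(E)=\sqrt E+\int\frac{\lambda\sqrt E}{E+\lambda^2}\,\sigma(d\lambda). \tag{22}$$

*Hence $(-1)^{n-1}\gamma^{(n)}(E)>0$ for all $n\ge1$. In particular, $\gamma$ is strictly increasing and strictly concave. Furthermore,*

$$\frac{\gamma_\infty^2E}{\gamma_\infty E+\sigma_2}\le\gamma(E)<\gamma_\infty,\qquad 0<\pi N(E)-\sqrt E\le\sqrt{\gamma(E)\,[\gamma_\infty-\gamma(E)]}. \tag{23}$$

**Corollary 4.** *If two symmetric processes with finite means have exponents $\Lambda\le\tilde\Lambda$, then $\omega(k)\le\tilde\omega(k)$ for all $k>0$. In particular, among symmetric Lévy superpotentials of a given variance, Gaussian white noise has the largest Lyapunov exponent at every negative energy.*

*Proofs.* See Appendix B. ∎

The moments (21) are the coefficients of the high-energy expansion $\omega(k)-k\sim\sum_n(-1)^n\sigma_nk^{-n}$, which may diverge. Stieltjes' theorem [23] states that the continued fraction of a determinate moment sequence on $[0,\infty)$ converges to the Stieltjes transform throughout the cut plane. The continued fraction built from (21) therefore yields $\gamma$ and $N$ at every positive energy.

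As a check, take white noise, $\Lambda=2gt^2$. Then $\sigma_0=g/2$. The Fourier transform of $b$ has modulus $g|\tanh y|/\cosh y$, so that

$$\sigma_1=\frac{g^2}{\pi}\int_{\mathbb R}\frac{\tanh^2y}{\cosh^3y}\,dy=\frac{g^2}8 .$$

These values agree with the known solution [5, 6],

$$\omega(k)=k\,\frac{K_1(k/g)}{K_0(k/g)}=k+\frac g2-\frac{g^2}{8k}+\cdots .$$

In this special case, (20) is a known representation of a ratio of Macdonald functions [24].

## 4. Concluding remarks: limitations of the method

The method needs neither a density nor exponential moments for the strengths. It does need independent increments, so the positions of the scatterers must be Poissonian. It also uses the supersymmetric form of the potential, which makes the noise additive in (7). We have not treated the addition of a scalar random potential.

The general answer is a ratio of series of multiple integrals, and we do not claim that it reduces to classical special functions. Outside the three classes of Corollary 1, some positive energies may fall outside $\mathcal D$. They must then be reached as boundary values of (19). This cannot always be avoided. For a pure drift, $\mathcal K$ is the segment with endpoints $\pm i\mu/2$, which is exactly the cut of $\omega=\sqrt{k^2+\mu^2/4}$.

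The same example shows that symmetry cannot be dropped from Corollary 3, since there $\gamma$ decreases on $0<E<\mu^2/4$.

## Appendix A. Proofs of Theorem 1 and its corollaries

### A.1. An estimate uniform in the cut-off

Let $S(t)=\sinh(\pi t/2)$, so that $Sb=a$. Let $C$ be the operator on $L^2(\mathbb R)$ given by

$$(Cf)(s)=\int_{\mathbb R}\frac{f(t)\,dt}{\cosh\frac{\pi(s-t)}2}.$$

By (11), $C$ is the Fourier multiplier $2/\cosh y$. Hence $\|f\|_C^2:=\int f\,\overline{Cf}$ defines an inner-product norm, and

$$\|f\|_C\le\sqrt2\,\|f\|,\qquad\|Cf\|\le\sqrt2\,\|f\|_C,\qquad\sup|Cf|\le\|f\|_C. \tag{A.1}$$

The last bound is the Cauchy–Schwarz inequality in the Fourier variable, together with $\int dy/\cosh y=\pi$.

Let $a_R$ and $b_R$ be the products of $a$ and $b$ with the indicator function of $I_R$.

**Lemma 2.** *For all $f\in L^2(\mathbb R)$, $k\in\mathbb C$ and $R>1$,*

$$d(k)\,\|f\|_C\le\|kf+a_RCf\|_C .$$

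*Proof.* Let $f\ne0$. Then

$$\int(kf+a_RCf)\,\overline{Cf}=(k+\zeta)\,\|f\|_C^2,\qquad \zeta=\int_{I_R}2a(t)\,\frac{|Cf(t)|^2}{2\|f\|_C^2}\,dt .$$

By (A.1), $\zeta$ is the integral of $2a$ against a positive measure of mass at most one. Since $\mathcal K$ is closed, convex and contains $0$, we have $\zeta\in\mathcal K$. Thus $|k+\zeta|\ge d(k)$. By the Cauchy–Schwarz inequality, the left-hand side has modulus at most $\|kf+a_RCf\|_C\,\|f\|_C$. ∎

Let $k\in\mathcal D$, so that in particular $k\neq 0$. The operator $a_RC$ is Hilbert–Schmidt, and $k+a_RC$ is injective by Lemma 2. By the Fredholm alternative, the equation

$$kh_R+a_RCh_R=b_R \tag{A.2}$$

has a unique solution $h_R\in L^2$. This solution is analytic in $k$, and $\|h_R\|_C\le\sqrt2\,\|b\|/d(k)$.

Put $\phi_R=1-S\,Ch_R$. Equation (A.2) says that $kh_R=b_R\phi_R$. Hence, by (12),

$$\phi_R(s)=1-\frac1k\int_{I_R}A(s,t)\,\eta(t)\,\phi_R(t)\,dt,\qquad s\in\mathbb R. \tag{A.3}$$

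Define also

$$\omega_R(k):=k+\int_{I_R}\frac{2\eta\,\phi_R}{\sinh\pi t}\,dt=k+\gamma_R-\int b_R\,Ch_R, \tag{A.4}$$

where $\gamma_R$ is the first integral in (15) restricted to $[1/R,R]$. By (A.1),

$$|\omega_R(k)-k-\gamma_R|\le\frac{2\|b\|^2}{d(k)}. \tag{A.5}$$

### A.2. The determinants

Cauchy's determinant formula, in the variables $e^{\pi t_j}$, reads

$$\det\left[\frac1{\cosh\frac{\pi(t_j-t_l)}2}\right]_{j,l=1}^n=\prod_{j<l}\tanh^2\frac{\pi(t_j-t_l)}2 .$$

It shows that $\Xi_R(0;k)$ is the Fredholm series of $\det(1+a_RC/k)$. For $k\in\mathcal D$ this determinant is non-zero, because $k+a_RC$ is injective.

For $s,t\in I_R$ and $\tau\in\mathbb R\cup\{i\}$, we have

$$A(s,t)-A(\tau,t)=\frac{\sinh\frac{\pi(s-\tau)}2}{\cosh\frac{\pi(s-t)}2\,\cosh\frac{\pi(t-\tau)}2}.$$

By Cauchy's formula again, $\Xi_R(\tau;k)=\det(1+Q_\tau)$, where $Q_\tau$ is the operator on $L^2(I_R)$ with the continuous kernel

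$$Q_\tau(s,t)=\frac1k\,[A(s,t)-A(\tau,t)]\,\eta(t).$$

Since $A(0,t)=0$, equation (A.3) says that $(1+Q_0)^{-1}1=\phi_R$ on $I_R$. The kernel of $Q_\tau-Q_0$ does not depend on $s$, so this operator has rank at most one. The formula for a rank-one perturbation of a determinant gives

$$\frac{\Xi_R(\tau;k)}{\Xi_R(0;k)}=1-\frac1k\int_{I_R}A(\tau,t)\,\eta(t)\,\phi_R(t)\,dt .$$

For real $\tau$ we compare this with (A.3). For $\tau=i$ we use $A(i,t)=-2/\sinh\pi t$ and compare it with (A.4). The result is

$$\frac{\Xi_R(\tau;k)}{\Xi_R(0;k)}=\phi_R(\tau)\quad(\tau\in\mathbb R),\qquad k\,\frac{\Xi_R(i;k)}{\Xi_R(0;k)}=\omega_R(k). \tag{A.6}$$

### A.3. Removal of the cut-off

Let $k>0$, and set $h=b\phi/k$. Since $|\phi|\le1$, we have $h\in L^2$. Equations (13) and (14) give

$$\phi=1-S\,Ch,\qquad kh+a\,Ch=b,\qquad\omega(k)=k+\gamma_\infty-\int b\,Ch .$$

Combining the second of these with (A.2), we find

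$$(k+a_RC)(h-h_R)=k\,\mathbf 1_{\mathbb R\setminus I_R}\,h .$$

Since $d(k)=k$, Lemma 2 and (A.1) yield

$$\|h-h_R\|_C\le\sqrt2\,\|\mathbf 1_{\mathbb R\setminus I_R}\,h\|\longrightarrow0 .$$

By (A.1), $Ch_R\to Ch$ both uniformly and in $L^2$. Therefore $\phi_R\to\phi$ pointwise, and $\omega_R(k)\to\omega(k)$. Together with (A.6), this proves (18), and proves (19) for $k>0$.

The proof of (18) used only (8) and the integrability of $\cosh Y$. Any law with these two properties therefore has the Fourier transform (18). This proves the uniqueness statement.

By (A.5), the analytic functions $\omega_R$ are locally uniformly bounded in the connected open set $\mathcal D$. They converge on $(0,\infty)$, so by Vitali's theorem they converge locally uniformly in $\mathcal D$. The limit is the analytic continuation of $\omega$, and (A.5) passes to the limit. This completes the proof of Theorem 1. ∎

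### A.4. Proof of Corollary 1

In view of (10), it suffices to show that $\mathcal K$ meets the imaginary axis only at the origin. We have

$$2a(t)=\Lambda(t)\,\frac{\tanh(\pi t/2)}{2t},$$

and the last factor lies in $[0,\pi/4]$.

For point scatterers, (6) gives $|\Lambda-p|\le p$. Hence $\mathcal K$ is contained in the disc $|z-\pi p/4|\le\pi p/4$.

For symmetric $X$, we have $\mathcal K\subset[0,\infty)$.

Suppose finally that $g>0$, and fix $\varepsilon>0$. In a neighbourhood of $t=0$ we have $|2a|\le\varepsilon$. Outside it, (4) and $\operatorname{Re}\Lambda\ge2gt^2$ give $|\Lambda|\le M\operatorname{Re}\Lambda$ for some $M$. So $\mathcal K$ lies in the closed convex set $|\operatorname{Im}z|\le M\operatorname{Re}z+\varepsilon$. Its points on the imaginary axis thus have modulus at most $\varepsilon$, and $\varepsilon$ is arbitrary. ∎

### A.5. Proof of Corollary 2

Put $\xi=1/k$, and let $D_{\tau,R}$ be the expression under the limit. It is an entire function of $\xi$ that depends on $p$ and $k$ only through $p\xi$. Moreover $D_{0,R}$ is the regularised determinant $\det_2(1+\xi a_RC)$.

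We use two standard facts [25, Chapter 9]. The map $K\mapsto\det_2(1+K)$ is Lipschitz on bounded sets of Hilbert–Schmidt operators, and it vanishes exactly when $1+K$ is not invertible.

Since $\Lambda$ is bounded, $a\in L^2$. Hence $a_RC\to aC$ in the Hilbert–Schmidt norm, and $D_{0,R}\to D_0=\det_2(1+\xi aC)$ locally uniformly in $\xi$. The limit equals $1$ at $\xi=0$, so its zeros are isolated. By Hurwitz's theorem, none of them corresponds to a point of $\mathcal D$. By §A.4, $\mathcal D$ contains every $k\neq0$ with $\operatorname{Re}k\ge0$.

By (A.4) and (A.6),

$$D_{i,R}=D_{0,R}\left[1+\xi\gamma_R-\xi^2\int b_R\,C(1+\xi a_RC)^{-1}b_R\right].$$

The right-hand side converges locally uniformly away from the zeros of $D_0$. The left-hand side is entire, so the maximum principle extends the convergence across these zeros. The formula for $\omega$ now follows from (19). ∎

## Appendix B. Proofs of Theorem 2 and its corollaries

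### B.1. Proof of Theorem 2

Since $\Lambda\ge0$, the domain $\mathcal D$ contains $\mathbb C\setminus(-\infty,0]$, and

$$\rho_R(dt)=\mathbf 1_{I_R}(t)\,\frac{\Lambda(t)}{2t\sinh\pi t}\,dt$$

is a positive measure of mass $\gamma_R$. It satisfies $S\rho_R=b_R\,dt$ and $S^2\rho_R=a_R\,dt$. Let $T_R$ be the integral operator on $L^2(\rho_R)$ with kernel

$$\frac{S(s)\,S(t)}{\cosh\frac{\pi(s-t)}2}.$$

It is bounded and self-adjoint. It is non-negative because $\langle f,T_Rf\rangle=\|b_Rf\|_C^2$.

Equation (A.3) reads $(1+T_R/k)\phi_R=1$. Let $\sigma^R$ be the spectral measure of $T_R$ associated with the vector $1$. Then (A.4) becomes

$$\omega_R(k)=k+\int\frac{k}{k+\lambda}\,\sigma^R(d\lambda). \tag{B.1}$$

The mass of $\sigma^R$ is $\gamma_R$. For $n\ge1$, its $n$th moment $\langle1,T_R^n1\rangle$ is the integral (21) restricted to $I_R^{n+1}$.

To bound (21), set

$$s_0=t_0,\qquad s_j=t_j-t_{j-1},\qquad y=\sum_{j=0}^n|s_j| .$$

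Then $|t_j|\le y$ for every $j$. The bounds on $a$ and $b$ show that the modulus of the integrand is at most

$$c^{\,n+1}\,y^{n-1}e^{-y}\le c^{\,n+1}\,2^{n-1}(n-1)!\;e^{-y/2}.$$

The integral of $e^{-y/2}$ over $\mathbb R^{n+1}$ is $4^{n+1}$. Thus (21) converges absolutely and $\sigma_n\le c^n\,n!$ for $n\ge1$.

By dominated convergence, the moments of $\sigma^R$ tend to the $\sigma_n$. The factorial bound makes the limiting moment problem determinate. By the method of moments, $\sigma^R$ converges weakly to the unique measure $\sigma$ with these moments.

For $k\notin(-\infty,0]$, the function $\lambda\mapsto k/(k+\lambda)$ is bounded and continuous on $[0,\infty)$. So (B.1) and Theorem 1 give (20). Finally, $\sigma_1=\|b\|_C^2>0$, so $\sigma$ is not concentrated at the origin. ∎

### B.2. Proof of Corollary 3

Setting $k=-i\sqrt E$ in (20) and using (10) gives (22). Differentiation yields

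$$(-1)^{n-1}\gamma^{(n)}(E)=n!\int\frac{\lambda^2\,\sigma(d\lambda)}{(E+\lambda^2)^{n+1}}>0 .$$

The strict inequalities in (23) also hold because $\sigma$ charges $(0,\infty)$.

The lower bound on $\gamma$ is Jensen's inequality for the probability measure $\sigma/\gamma_\infty$, since $E/(E+\lambda^2)$ is convex in $\lambda^2$. The upper bound on $N$ is the Cauchy–Schwarz inequality, since

$$\gamma_\infty-\gamma(E)=\int\frac{\lambda^2}{E+\lambda^2}\,\sigma(d\lambda).\qquad∎$$

### B.3. Proof of Corollary 4

For $k>0$ and real $f\in L^2$, consider

$$J(f)=\int(1-S\,Cf)^2\,d\rho_R+k\|f\|_C^2=\gamma_R-2\int b_R\,Cf+\int a_R\,(Cf)^2+k\|f\|_C^2 .$$

This functional is convex. By (A.2) it is stationary at $h_R$, and by (A.4) its value there is $\omega_R(k)-k$. Hence $\omega_R(k)=k+\min J$.

The measure $\rho_R$ increases with $\Lambda$, and so does $\min J$. Letting $R\to\infty$ proves the comparison. The last statement follows from $\Lambda(t)\le\frac12t^2\operatorname{Var}X(1)$, with equality for Brownian motion. ∎

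## Appendix C. The stationary law and positive energies

### C.1. Proof of Lemma 1

Since the derivative of $\sinh$ is at least one, two solutions of (7) driven by the same noise satisfy

$$|Y(x)-\tilde Y(x)|\le e^{-2kx}\,|Y(0)-\tilde Y(0)|.$$

There is therefore at most one stationary law.

Let $X^*=\sup_{[0,1]}|X|$, which is integrable [21, §25]. If $Y(0)=0$, the difference $\Delta=Y-X$ solves $\Delta'=-2k\sinh(\Delta+X)$. It cannot leave $[-X^*,X^*]$ for $x\le1$, so $|Y(1)|\le2X^*$.

Extend $X$ to the whole line, and start solutions from $0$ at $x=-n$. At any fixed point, the solutions started at $-n$ and $-n-1$ differ by $O(e^{-2kn})$ in $L^1$. They therefore converge to a stationary solution. This solution is a function of the past increments of $X$, and hence is ergodic.

Let $\mathcal L$ be the generator of $X$. It satisfies $|\mathcal Lf|\le c\,(\sup|f'|+\sup|f''|)$. Suppose that $f$ is smooth, that $f$, $f'$ and $f''$ are bounded, and that $f'(Y)\sinh Y$ is integrable. Itô's formula and stationarity give

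$$2k\,\mathbb E\,[f'(Y)\sinh Y]=\mathbb E\,[\mathcal Lf(Y)].$$

Take $f'(y)=e^{-y^2/n}\tanh y$. The right-hand side is bounded uniformly in $n$. Monotone convergence gives $\mathbb E(\sinh Y\tanh Y)<\infty$, and hence $\mathbb E\cosh Y<\infty$.

We may now take $f(y)=e^{ity}$, which gives (8). Letting $t\to0$ in (8) gives $2k\,\mathbb E\sinh Y=\mu$.

By (5), $(\ln u)'=ke^{Y}$ and $(\ln v)'=ke^{-Y}$. For the stationary solution, the ergodic theorem shows that the growth rates of $\psi$ and $\chi$ are $k\,\mathbb Ee^{\pm Y}\mp\mu/2$. Both are equal to $k\,\mathbb E\cosh Y$. The system (5) preserves the componentwise order, so every positive solution lies between two multiples of this one and has the same growth rate. ∎

### C.2. Proof of (10)

We follow the classical arguments of [22, 26]. Let $\Pi(x;k)$ be the transfer matrix of the Dirac system. Its entries are power series in $k$ with non-negative coefficients. They are thus dominated by the entries of $\Pi(x;|k|)$, and comparison with the stationary solution of §C.1 shows that $\sup_{x\le1}\ln\|\Pi(x;k)\|$ is integrable.

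By the Furstenberg–Kesten theorem [1], the limit

$$\Gamma(k)=\lim_{x\to\infty}x^{-1}\ln\|\Pi(x;k)\|$$

exists almost surely and in mean. It is the Lyapunov exponent at energy $-k^2$, and it satisfies $\Gamma(-\bar k)=\Gamma(k)$. It is subharmonic, being the decreasing limit of $x^{-1}\mathbb E\ln\|\Pi(x;k)\|$ along $x=2^n$.

Consider any entry of $\Pi$, divided by $k$ if it is off the diagonal. It is an even entire function of $k$ of exponential type, positive at $k=0$. Its zeros are purely imaginary, because $\bar uv$ vanishes at $x=0$ and

$$(\operatorname{Re}\bar uv)'=(\operatorname{Re}k)\left(e^X|v|^2+e^{-X}|u|^2\right).$$

In the variable $E$, these zeros are the positive eigenvalues of $H$ on $[0,x]$ with the corresponding boundary conditions. Let $N_x$ be their counting function per unit length, and let $F_x(E)$ be $x^{-1}$ times the logarithm of the entry. Hadamard's factorisation gives

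$$F_x(E)=F_x(-1)+\int\ln\frac{E'-E}{E'+1}\,dN_x(E').$$

By Lemma 1, almost surely $F_x(E)\to\Omega(E)$ at every negative rational $E$. The convergence at $E=-1$ and $E=-2$ bounds $\int dN_x(E')/(1+E')$. The $F_x$ are therefore locally uniformly bounded off $[0,\infty)$, and they converge there by Vitali's theorem. This continues $\omega$ to the half-plane $\operatorname{Re}k>0$. As the argument applies to all four entries, $\Gamma=\operatorname{Re}\omega$ in that half-plane.

The convergence of the $F_x$ also implies that $dN_x$ converges vaguely to a measure $dN$, the density of states. Moreover

$$\Omega(E)=\Omega(-1)-c\,(E+1)+\int\ln\frac{E'-E}{E'+1}\,dN(E'),$$

where the real constant $c$ accounts for any mass escaping to infinity. Hence $\operatorname{Im}\Omega(E+i0)=-\pi N(E)$ at the points of continuity of $N$.

Suppose now that $\omega$ extends analytically across $k_0=-i\sqrt E$. Near $E$, the monotone function $N$ agrees with a continuous function on a dense set, and hence everywhere. This gives the imaginary part of (10).

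A subharmonic function equals the limit of its averages over shrinking discs. Near $k_0$, the function $\Gamma$ equals $\operatorname{Re}\omega(k)$ for $\operatorname{Re}k>0$ and $\operatorname{Re}\omega(-\bar k)$ for $\operatorname{Re}k<0$. Both tend to $\operatorname{Re}\omega(k_0)$ as $k\to k_0$. Hence $\Gamma(k_0)=\operatorname{Re}\omega(k_0)$, which is the real part of (10). ∎
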